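\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\hypersetup{hidelinks}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\def\claim#1.{\noindent {\bf #1.}}
\newcommand{\QED}{\unskip\nobreak\hfill\rule{1ex}{1.8ex}\par\medskip}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\mc}[1]{\mathcal{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cupl}{cupl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title{A short proof of the cup-length bound \\ for the fractional NLS equation in a potential well}
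\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the equation
$$\eps^{2s}(-\Delta)^s v+V(x)v=f(v),\quad x\in\R^N,$$
with $s\in(0,1)$, $N\geq2$ and a nonlinearity of Berestycki--Lions type. Cingolani and Gallo showed that for small $\eps$ it has at least $\cupl(K)+1$ positive solutions, $K$ being the set of minima of $V$ in a bounded well. We give a short proof of their theorem under the same hypotheses. After a truncation of $f$, a pointwise inequality shows that a sphere of the Gagliardo seminorm is a mountain ridge for the energy. The flow lines which do not fall off this ridge stay close to almost critical points, and their initial data carry the cohomology of $K$. No information on the set of ground states is needed. Concentration and polynomial decay follow in a few lines.
\end{abstract}

\tableofcontents

\section{Introduction}

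The fractional Schr\"odinger equation arises when the Brownian paths of the Feynman integral are replaced by L\'evy flights \cite{Las}. In the semiclassical regime, the profiles of its nonlinear standing waves solve
\begin{equation}\label{eq_main}
\eps^{2s}(-\Delta)^s v+V(x)v=f(v),\quad x\in\R^N,
\end{equation}
where $s\in(0,1)$ and $\eps>0$ is small.

For $s=1$, concentrating solutions were obtained by reduction methods in \cite{FW} and by variational methods in \cite{Rab,DF,JT2}. Byeon and Jeanjean \cite{BJ} reached the general nonlinearities of Berestycki and Lions \cite{BL}. The number of solutions was related to the topology of critical sets of $V$ in \cite{CL,AMS} for powers. For Berestycki--Lions nonlinearities, where no Nehari manifold is available, this was done by Cingolani, Jeanjean and Tanaka \cite{CJT}.

For $s\in(0,1)$, existence results are found in \cite{DPW,AM,Seo,Amb}, and multiplicity results for special classes of nonlinearities in \cite{Che,FS}. The fractional counterpart of \cite{CJT} is due to Cingolani and Gallo \cite{CG}, and Gallo \cite{Gal} deduced from it a result for critical growth. The purpose of this paper is to give a simpler proof of the theorems of \cite{CG}.

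\smallskip

The hypotheses are those of \cite{CG}. The potential satisfies
\begin{itemize}
\item[(V1)] $V$ is continuous and bounded on $\R^N$, and $\underline V:=\inf_{\R^N}V>0$;
\item[(V2)] $m_0:=\inf_\Omega V<\inf_{\partial\Omega}V$ for some bounded domain $\Omega\subset\R^N$.
\end{itemize}
Thus
$$K:=\{x\in\Omega\mid V(x)=m_0\}$$
is a nonempty compact subset of $\Omega$. With $2^*:=\frac{2N}{N-2s}$ and $F(t):=\int_0^tf$, the nonlinearity satisfies
\begin{itemize}
\item[(f1)] the Berestycki--Lions conditions
\begin{itemize}
\item[(f1.1)] $f\in C(\R,\R)$,
\item[(f1.2)] $f(t)/t\to0$ as $t\to0$,
\item[(f1.3)] $f(t)/t^p\to0$ as $t\to+\infty$, for some $p\in(1,2^*-1)$,
\item[(f1.4)] $F(t_0)>\frac12m_0t_0^2$ for some $t_0>0$;
\end{itemize}
\item[(f2)] $f=0$ on $(-\infty,0]$;
\item[(f3)] if $s\leq1/2$, then $f\in C^{0,\gamma}_{loc}(\R)$ for some $\gamma\in(1-2s,1)$.
\end{itemize}
The change of variable $u=v(\eps\,\cdot)$ turns \eqref{eq_main} into
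\begin{equation}\label{eq_rescaled}
(-\Delta)^su+V(\eps x)u=f(u),\quad x\in\R^N,
\end{equation}
whose limit at the points of $K$ is
\begin{equation}\label{eq_limit}
(-\Delta)^sU+m_0U=f(U),\quad x\in\R^N.
\end{equation}
Solutions are always weak solutions in $H^s(\R^N)$. The main result is \cite[Theorem 1.1]{CG}.

\begin{theorem}\label{thm_main}
Let $N\geq2$, $s\in(0,1)$, and assume \textnormal{(V1)--(V2)} and \textnormal{(f1)--(f3)}. For every sufficiently small $\eps>0$, equation \eqref{eq_main} has at least $\cupl(K)+1$ positive solutions, and they lie in $C^{0,s}(\R^N)\cap L^\infty(\R^N)$.
\end{theorem}

The cup-length is taken in Alexander--Spanier cohomology over an arbitrary field $\F$; see Definition \ref{def_cupl}. The argument also gives the concentration result \cite[Theorem 1.4]{CG}.

\begin{theorem}\label{thm_conc}
The solutions in Theorem \ref{thm_main} can be chosen with the following property. Let $\eps_n\to0$ and let $v_n$ be any of the solutions for $\eps=\eps_n$. Along a subsequence, there are maximum points $x_n$ of $v_n$ converging to a point of $K$, and $v_n(\eps_n\cdot+x_n)$ converges in $H^s(\R^N)$ and uniformly to a positive least energy solution of \eqref{eq_limit}. Moreover, with $C',C''>0$ independent of $n$,
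$$\frac{C'}{1+|\frac{x-x_n}{\eps_n}|^{N+2s}}\leq v_n(x)\leq\frac{C''}{1+|\frac{x-x_n}{\eps_n}|^{N+2s}},\quad x\in\R^N.$$
\end{theorem}

The proofs in \cite{CJT,CG} take place near a compact family of solutions of limiting equations. They require uniform decay estimates for this family, a center of mass adapted to it, a gradient estimate obtained by cutting functions along annuli, and an invariant neighborhood on which relative category is computed. For the Choquard equation, Cingolani and Tanaka \cite{CT} replace the penalization in this scheme by a deformation of the tails, but keep the neighborhood and the center of mass. We avoid these constructions by means of three observations. Write $[u]:=\norm{(-\Delta)^{s/2}u}_2$.
\begin{itemize}
\item The truncated energy is bounded below by $E-O(\eps^s)$ on a \emph{whole sphere} $\{[u]=\kappa\}$, where $\kappa$ and $E$ come from the best constant in a Sobolev type inequality. This follows from the pointwise inequality \eqref{eq_pointwise}.
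\item Each bubble of a Palais--Smale sequence contributes at least $\kappa^2$ to $[u]^2$. So the scalar condition $[u]\leq\frac43\kappa$ leaves room for only one bubble, and gives compactness.
\item Only flow lines whose energy stays within $o(1)$ of $E$ matter. Each of their points is close to an almost critical point. Hence they are confined automatically, and the usual barycenter is enough.
\end{itemize}

\begin{remark}\rm
Several ingredients are borrowed. The truncation is that of del Pino and Felmer \cite{DF}, in the form given by Jeanjean and Tanaka \cite{JT2} and used for \eqref{eq_main} by Ambrosio \cite{Amb}. Inequality \eqref{eq_sobolev} restates the constrained problem of \cite{BL}; for its relation with the mountain pass level see \cite{JT1}. The dilated and translated test functions follow \cite{CJT,CG}, and the barycenter follows \cite{BC,CL}. Localizing a flow by comparing its length with its loss of energy is an idea used in \cite{BJ}. The compactness proof is a concentration-compactness argument \cite{Lio}. Lemma \ref{lem_pierce} is a version of the piercing property of Fadell and Rabinowitz \cite{FR}, and the final count is of Lusternik--Schnirelmann type.

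No result of \cite{CG} is used. The only theorem on nonlinear fractional equations that we quote is the Pohozaev identity of \cite{BKS}, on which \cite{CG} relies as well. Hypothesis (f3) enters only there.
\end{remark}

Section \ref{sec_prel} fixes the notation and states a regularity lemma, proved in Appendix \ref{sec_app}. Section \ref{sec_limit} defines $\kappa$ and $E$. Section \ref{sec_pert} treats the geometry and the compactness of the truncated functional. Section \ref{sec_mult} contains the flow argument and the proofs of both theorems.

\section{Preliminaries}\label{sec_prel}

Integrals without a domain are over $\R^N$, $\norm{\cdot}_q$ is the norm of $L^q(\R^N)$, and $t^\pm:=\max\{\pm t,0\}$. Constants $C$ never depend on $\eps$. We put $\theta:=\underline V/2$ and, on $H^s:=H^s(\R^N)$,
$$[u]^2=c_{N,s}\iint\frac{|u(x)-u(y)|^2}{|x-y|^{N+2s}}\,dx\,dy,\qquad\norm{u}^2:=[u]^2+\theta\norm{u}_2^2.$$
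The dual norm is also written $\norm{\cdot}$. We use freely that $C_c^\infty(\R^N)$ is dense in $H^s$, that $\norm{u}_{2^*}\leq C[u]$, and that $H^s(Q)$ embeds compactly in $L^q(Q)$ for a cube $Q$ and $q<2^*$; see \cite{DGV}. By (f1) and (f2), for each $\nu>0$
\begin{equation}\label{eq_growth}
|f(t)|\leq\nu t^++C_\nu(t^+)^p,\quad t\in\R.
\end{equation}

If $\chi:\R^N\to[0,1]$ is Lipschitz, then
\begin{equation}\label{eq_cutoff}
[\chi(\eps\,\cdot)u]\leq[u]+C\eps^s\norm{u}_2.
\end{equation}
Indeed $|\chi(\eps x)u(x)-\chi(\eps y)u(y)|\leq|u(x)-u(y)|+C\min\{1,\eps|x-y|\}\,|u(y)|$. Now apply Minkowski's inequality and $\int\min\{1,\eps^2|x|^2\}|x|^{-N-2s}dx=C\eps^{2s}$.

For $\lambda>0$, let $\mc K_\lambda$ be the convolution kernel of $((-\Delta)^s+\lambda)^{-1}$. It is positive, and for each $R>0$ there are $c,C>0$, depending on $\lambda$ and $R$, such that
\begin{equation}\label{eq_kernel}
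\frac{c}{1+|x|^{N+2s}}\leq(\mc K_\lambda*\mathbf 1_{B_R})(x)\leq\frac{C}{1+|x|^{N+2s}}.
\end{equation}
These facts are recalled in Appendix \ref{sec_app}, together with the routine proof of the next lemma.

\begin{lemma}[Regularity]\label{lem_reg}
Let $k\in C(\R^N\times\R)$ satisfy
$$|k(x,t)|\leq A(|t|+|t|^p),\qquad t\,k(x,t)\leq-\theta t^2+A(t^+)^{p+1}.$$
Let $u\neq0$ solve $(-\Delta)^su=k(x,u)$, with $\norm{u}\leq M$. Then $u>0$, and there are $C,\lambda>0$, depending only on $A,M,N,s,p,\theta$, such that
$$\norm{u}_\infty+\sup_{x\neq y}\frac{|u(x)-u(y)|}{|x-y|^s}\leq C,\qquad\mc K_\lambda*u\leq u=\mc K_\theta*\big(k(\cdot,u)+\theta u\big).$$
\end{lemma}

\section{Limiting equation}\label{sec_limit}

Let $G_0(t):=F(t)-\frac12m_0t^2$, and let $S$ be the best constant in
\begin{equation}\label{eq_sobolev}
\int G_0(u)\,dx\leq S\,[u]^{2^*},\quad u\in H^s.
\end{equation}
It is finite, since $G_0(t)\leq C|t|^{2^*}$ by \eqref{eq_growth}. It is positive by (f1.4): for $u=t_0\min\{1,(R+1-|x|)^+\}$ the left side is at least $G_0(t_0)|B_R|-CR^{N-1}$, which is positive for large $R$. We do not need to know that $S$ is attained.

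The function $\ell(r):=\frac12r^2-Sr^{2^*}$ has a unique maximum point $\kappa$ on $(0,+\infty)$, and
$$2^*S\kappa^{2^*-2}=1,\qquad E:=\ell(\kappa)=\frac sN\kappa^2>0.$$

\begin{proposition}[Pohozaev identity, \cite{BKS}]\label{prop_poho}
Let $a\geq\underline V$, let $\tilde f$ satisfy \textnormal{(f1.1)--(f1.3)}, \textnormal{(f2)} and \textnormal{(f3)}, and set $\tilde F(t):=\int_0^t\tilde f$. Every solution $U\in H^s$ of $(-\Delta)^sU+aU=\tilde f(U)$ satisfies
$$[U]^2=2^*\int\Big(\tilde F(U)-\frac a2U^2\Big)dx.$$
\end{proposition}

This is \cite[Proposition 1.1]{BKS}; see also \cite[Section 2]{CGT}. The standing assumptions there include $\tilde F(t_0)>\frac a2t_0^2$ for some $t_0>0$, but this is no restriction. Indeed a solution $U\neq0$ is positive and bounded by Lemma \ref{lem_reg}, so we may add to $\tilde f(t)$ a large multiple of $\min\{1,(t-\norm{U}_\infty)^+\}$.

\begin{lemma}\label{lem_bubble}
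In Proposition \ref{prop_poho}, suppose that $a\geq m_0$, $\tilde f\leq f$ and $U\neq0$. Then
$$\frac12[U]^2-\int\Big(\tilde F(U)-\frac a2U^2\Big)dx=\frac sN[U]^2\qquad\textit{and}\qquad[U]\geq\kappa.$$
If $[U]=\kappa$, then $a=m_0$.
\end{lemma}

\claim Proof.
The first formula is the Pohozaev identity, because $\frac12-\frac1{2^*}=\frac sN$. Since $\tilde F\leq F$, the same identity and \eqref{eq_sobolev} give
$$[U]^2+\frac{2^*}2(a-m_0)\norm{U}_2^2\leq2^*S[U]^{2^*}=[U]^2\big([U]/\kappa\big)^{2^*-2}.$$
The other two assertions follow.
\QED

\section{Singularly perturbed equation}\label{sec_pert}

\subsection{A truncated functional}

Fix $\zeta,\chi\in C_c^\infty(\Omega)$ with values in $[0,1]$, such that $\zeta=1$ near $K$ and $\chi=1$ on $\supp\zeta$. For $z\in\R^N$ and $t\in\R$ set
\begin{gather*}
f_z(t):=\zeta(z)f(t)+(1-\zeta(z))\min\{f(t),\theta t^+\},\\
g(z,t):=f_z(t)-V(z)t,\qquad G(z,t):=\int_0^tg(z,\sigma)\,d\sigma.
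\end{gather*}
Each $f_z$ satisfies $f_z\leq f$, $|f_z|\leq|f|$, (f1.1)--(f1.3), (f2) and (f3). By \eqref{eq_growth} and $V\geq2\theta$, there is $A>0$ with
\begin{equation}\label{eq_g}
|g(z,t)|\leq A(|t|+|t|^p),\qquad t\,g(z,t)\leq-\theta t^2+A\zeta(z)(t^+)^{p+1}.
\end{equation}
Fix $\tau>0$ such that $f(t)\leq\theta t$ on $[0,\tau]$. Then
\begin{equation}\label{eq_untruncated}
f_z(t)=f(t)\quad\text{if $\zeta(z)=1$ or $t\leq\tau$}.
\end{equation}
We work with the $C^1$ functional
$$J_\eps(u):=\frac12[u]^2-\int G(\eps x,u)\,dx,\quad u\in H^s.$$
By \eqref{eq_g}, $G(z,t)\leq-\frac\theta2t^2+A|t|^{p+1}\leq-\frac\theta4t^2+C|t|^{2^*}$. Hence
\begin{equation}\label{eq_L2}
\frac\theta4\norm{u}_2^2\leq J_\eps(u)+C[u]^{2^*}.
\end{equation}

\begin{lemma}[The ridge]\label{lem_ridge}
If $\eps\leq1$ and $[u]=\kappa$, then $J_\eps(u)\geq E-C\eps^s$.
\end{lemma}

\claim Proof.
For all $z\in\R^N$ and $t\in\R$ we have
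\begin{equation}\label{eq_pointwise}
G(z,t)\leq G(z,\chi(z)t)\leq G_0(\chi(z)t).
\end{equation}
The first inequality is trivial if $\chi(z)=1$. Otherwise $\zeta(z)=0$, and it holds because $t\,g(z,t)\leq0$ for all $t$. The second one is trivial if $\chi(z)=0$. Otherwise $z\in\Omega$, and it holds because $f_z\leq f$ and $V(z)\geq m_0$.

We may assume $J_\eps(u)\leq E$, so that $\norm{u}_2\leq C$ by \eqref{eq_L2}. Then \eqref{eq_pointwise}, \eqref{eq_sobolev} and \eqref{eq_cutoff} give
$$J_\eps(u)\geq\frac12\kappa^2-S[\chi(\eps\,\cdot)u]^{2^*}\geq\frac12\kappa^2-S(\kappa+C\eps^s)^{2^*}\geq E-C\eps^s.$$
This is the claim.
\QED

\subsection{Palais--Smale sequences and critical points}

\begin{proposition}\label{prop_comp}
Let $\eps_n>0$ and $u_n\in H^s$ satisfy
$$[u_n]\leq\tfrac43\kappa,\qquad\sup_nJ_{\eps_n}(u_n)<+\infty,\qquad\norm{J_{\eps_n}'(u_n)}\to0.$$
\begin{itemize}
\item[(a)] If $\eps_n=\eps$ for all $n$, then $(u_n)$ has a convergent subsequence.
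\item[(b)] If $\eps_n\to0$ and $J_{\eps_n}(u_n)\to E$, then along a subsequence there are $y_n\in\R^N$ such that
$$\eps_ny_n\to z\in K,\qquad u_n(\cdot+y_n)\to U\ \textit{ in }H^s,$$
where $U$ solves \eqref{eq_limit} and $[U]=\kappa$.
\end{itemize}
\end{proposition}

\claim Proof.
By \eqref{eq_L2}, $(u_n)$ is bounded. We put $q:=p+1$ and pass to subsequences without notice.

\textbf{Step 1.} \textit{Weak and strong limits.}
Suppose that $\eps_n\to\eps\geq0$, that $\eps_ny_n\to z$, and that $U_n:=u_n(\cdot+y_n)\wto U$. We may assume $U_n\to U$ in $L^q_{loc}$ and almost everywhere. Write $z_n(x):=\eps_n(x+y_n)$, which tends to $\eps x+z$. Testing $J'_{\eps_n}(u_n)$ with $\varphi(\cdot-y_n)$, $\varphi\in C_c^\infty(\R^N)$, we see that
\begin{equation}\label{eq_weaklimit}
(-\Delta)^sU=g(\eps x+z,U).
\end{equation}
We claim that $U_n\to U$ in $H^s$ as soon as
\begin{equation}\label{eq_criterion}
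\int\zeta(z_n)|U_n-U|^q\,dx\to0.
\end{equation}
Indeed, by \eqref{eq_g},
$$\phi_n:=U_n\,g(z_n,U_n)+\theta U_n^2\leq C\zeta(z_n)|U_n-U|^q+C|U|^q,$$
and the right side converges to $C|U|^q$ in $L^1$ and almost everywhere. Since $J_{\eps_n}'(u_n)u_n\to0$, Fatou's lemma and \eqref{eq_weaklimit} yield
$$\limsup_n\norm{U_n}^2=\limsup_n\int\phi_n\,dx\leq\int\big(Ug(\eps x+z,U)+\theta U^2\big)dx=\norm{U}^2.$$
This proves the claim. It also proves (a): take $y_n=0$ and note that \eqref{eq_criterion} holds because $\zeta(\eps\,\cdot)$ has compact support. From now on we are in case (b).

\textbf{Step 2.} \textit{Finding a bubble.}
Let $(w_n)$ be bounded in $H^s$, with $\int\zeta(\eps_nx)|w_n|^q\,dx\not\to0$. We claim that there are $y_n$ such that $\eps_ny_n$ converges to a point of $\supp\zeta$ and $w_n(\cdot+y_n)$ has a nonzero weak limit. To see this, sum the inequality
$$\norm{w_n}_{L^q(Q)}^q\leq C\norm{w_n}_{L^q(Q)}^{q-2}\norm{w_n}_{H^s(Q)}^2$$
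over the unit lattice cubes $Q$ that meet $\supp\zeta(\eps_n\cdot)$. As $\sum_Q\norm{w_n}^2_{H^s(Q)}\leq C\norm{w_n}^2$, one of these cubes, $Q_n$, satisfies $\norm{w_n}_{L^q(Q_n)}\geq c>0$. Take $y_n\in Q_n$ with $\eps_ny_n\in\supp\zeta$ and use the local compactness of the embedding.

This applies to $w_n=u_n$. Otherwise \eqref{eq_g} and $J_{\eps_n}'(u_n)u_n\to0$ would give $\norm{u_n}\to0$, whereas $J_{\eps_n}(u_n)\to E>0$. Thus $\eps_ny_n\to z\in\Omega$ and $u_n(\cdot+y_n)\wto U\neq0$. By \eqref{eq_weaklimit}, $U$ solves $(-\Delta)^sU+V(z)U=f_z(U)$, so $[U]\geq\kappa$ by Lemma \ref{lem_bubble}.

\textbf{Step 3.} \textit{There is no second bubble.}
Let $w_n:=u_n-U(\cdot-y_n)$. Then
$$[w_n]^2=[u_n]^2-[U]^2+o(1)\leq\tfrac79\kappa^2+o(1).$$
If \eqref{eq_criterion} fails, Step 2 gives $y_n'$ with $\eps_ny_n'\to z'\in\Omega$ and $w_n(\cdot+y_n')\wto U'\neq0$. In particular $[U']<\kappa$. Since $w_n(\cdot+y_n)\wto0$, we have $|y_n-y_n'|\to\infty$, and therefore $u_n(\cdot+y_n')\wto U'$ as well. Now \eqref{eq_weaklimit} and Lemma \ref{lem_bubble} give $[U']\geq\kappa$, a contradiction.

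Hence $u_n(\cdot+y_n)\to U$ in $H^s$. By dominated convergence and Lemma \ref{lem_bubble},
$$\frac sN\kappa^2=\lim_nJ_{\eps_n}(u_n)=\frac12[U]^2-\int G(z,U)\,dx=\frac sN[U]^2.$$
So $[U]=\kappa$, and the same lemma gives $V(z)=m_0$. Thus $z\in K$ and $f_z=f$.
\QED

\begin{corollary}\label{cor_original}
In Proposition \ref{prop_comp} \textnormal{(b)}, suppose that $J_{\eps_n}'(u_n)=0$. Then, along the subsequence found there, $u_n(\cdot+y_n)\to U$ uniformly on $\R^N$, and $u_n$ solves \eqref{eq_rescaled} with $\eps=\eps_n$ for large $n$.
\end{corollary}

\claim Proof.
By \eqref{eq_g} and Lemma \ref{lem_reg}, the functions $U_n=u_n(\cdot+y_n)$ are uniformly H\"older continuous. As they converge in $L^2$, they converge uniformly, and $U$ vanishes at infinity. So there is $R$ such that $U_n\leq\tau$ outside $B_R$ for large $n$. On $B_R$ we have $\zeta(\eps_n(x+y_n))=1$ for large $n$, because $\eps_ny_n\to z\in K$. We conclude by \eqref{eq_untruncated}.
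\QED

\subsection{Test functions and barycenter}

The barycenter is the continuous map
$$\beta_\eps:H^s\setminus\{0\}\to\R^N,\qquad\beta_\eps(u):=\frac1{\norm{u}_2^2}\int\zeta(\eps x)\,\eps x\,u^2\,dx.$$
We set $I:=[\frac34\kappa,\frac54\kappa]$ and $X:=I\times K$.

\begin{lemma}\label{lem_test}
For small $\eps$ there are numbers $\delta_\eps>0$, with $\delta_\eps\to0$ as $\eps\to0$, and continuous maps $\Phi_\eps:X\to H^s$ such that
\begin{itemize}
\item[(i)] $J_\eps(u)>E-\delta_\eps$ whenever $[u]=\kappa$;
\item[(ii)] $[\Phi_\eps(r,z)]=r$ and $|\beta_\eps(\Phi_\eps(r,z))-z|<\delta_\eps$ on $X$;
\item[(iii)] $J_\eps\circ\Phi_\eps<E+\delta_\eps$ on $X$, and $J_\eps\circ\Phi_\eps<E-\delta_\eps$ on $\partial I\times K$.
\end{itemize}
\end{lemma}

\claim Proof.
It suffices to obtain (i)--(iii) for each fixed small $\delta>0$ and all $\eps$ below a threshold depending on $\delta$; one then lets $\delta=\delta_\eps$ tend to $0$ slowly enough. So fix $\delta$ with $\ell<E-2\delta$ on $\partial I$. Property (i) follows from Lemma \ref{lem_ridge}.

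Both sides of \eqref{eq_sobolev} scale in the same way under dilations. By density we can therefore choose $w\in C_c^\infty(\R^N)$ with $[w]=1$ and with $S':=\int G_0(w)\,dx$ so close to $S$ that $(S-S')r^{2^*}<\delta/2$ on $I$. Define
$$\Phi_\eps(r,z):=w\big(r^{-2/(N-2s)}(\,\cdot-z/\eps)\big).$$
Then $[\Phi_\eps(r,z)]=r$ and $\int G_0(\Phi_\eps(r,z))\,dx=S'r^{2^*}$. On the support of $\Phi_\eps(r,z)$ we have $|\eps x-z|\leq C\eps$, with $C$ depending on $w$. There $\zeta(\eps x)=1$ for small $\eps$, and $V(\eps x)\to m_0$ uniformly. Hence, uniformly on $X$,
$$\beta_\eps(\Phi_\eps(r,z))\to z,\qquad J_\eps(\Phi_\eps(r,z))\to\tfrac12r^2-S'r^{2^*}<\ell(r)+\delta/2.$$
This gives (ii) and (iii).
\QED

We shall find the solutions in the closed set
$$\mc D_\eps:=\big\{u\in H^s\mid[u]\leq\tfrac43\kappa,\ |J_\eps(u)-E|\leq\delta_\eps\big\}.$$

\begin{corollary}\label{cor_near}
Let $O\subset\R^N$ be an open neighborhood of $K$. For small $\eps$, the conditions
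$$w\in\mc D_\eps,\qquad\norm{J_\eps'(w)}\leq\sqrt{\delta_\eps},\qquad\norm{u-w}\leq5\sqrt{\delta_\eps}$$
imply $0<[u]<\frac54\kappa$ and $\beta_\eps(u)\in O$.
\end{corollary}

\claim Proof.
Suppose that $w_n,u_n$ are counterexamples with $\eps_n\to0$. Proposition \ref{prop_comp} (b), applied to $(w_n)$, gives along a subsequence $u_n(\cdot+y_n)\to U$ in $H^s$, with $[U]=\kappa$ and $\eps_ny_n\to z\in K$. Then $[u_n]\to\kappa$ and, by dominated convergence, $\beta_{\eps_n}(u_n)\to\zeta(z)z=z$. This is a contradiction.
\QED

\section{Existence of multiple solutions}\label{sec_mult}

Let $H^*$ denote Alexander--Spanier cohomology with coefficients in $\F$.

\begin{definition}\label{def_cupl}
The \emph{cup-length} $\cupl(K)$ is the largest $l\geq0$ for which there are $l$ classes of positive degree in $H^*(K)$ with nonzero cup product. The empty product is $1$.
\end{definition}

Besides homotopy invariance, we use three standard facts; see \cite[Chapter 6]{Spa}.
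\begin{itemize}
\item[(T1)] Every class in $H^*(K)$ extends to an open neighborhood of $K$ in $\R^N$.
\item[(T2)] If a compact metric space $Z$ is covered by open sets $W_1,\dots,W_k$, and $\omega_j\in H^*(Z)$ vanishes on $W_j$ for each $j$, then $\omega_1\smile\dots\smile\omega_k=0$.
\item[(T3)] The Mayer--Vietoris sequence is exact for a cover of a compact metric space by two closed sets.
\end{itemize}

\begin{lemma}\label{lem_pierce}
Let $X_-$ and $X_+$ be disjoint open subsets of $X=I\times K$ that contain $\{\min I\}\times K$ and $\{\max I\}\times K$, respectively. Let $Z:=X\setminus(X_-\cup X_+)$. Then the projection $Z\to K$ induces an injective map $H^*(K)\to H^*(Z)$.
\end{lemma}

\claim Proof.
The closed sets $Z\cup X_-$ and $Z\cup X_+$ cover $X$ and intersect in $Z$. Let $\omega\in H^*(K)$ pull back to $0$ on $Z$. By (T3), some class on $X$ vanishes on $Z\cup X_-$ and equals the pullback of $\omega$ on $Z\cup X_+$. Its restrictions to the two ends of $X$ are $0$ and $\omega$. The two inclusions of $K$ as an end are homotopic, so $\omega=0$.
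\QED

\begin{proposition}\label{prop_count}
For small $\eps$, the set $\mc D_\eps$ contains at least $\cupl(K)+1$ critical points of $J_\eps$.
\end{proposition}

\claim Proof.
Let $l:=\cupl(K)$. By (T1) there are an open set $O\supset K$ and classes $\omega_1,\dots,\omega_l\in H^*(O)$ of positive degree whose product $\omega$ has nonzero restriction to $K$. Fix $\eps$ so small that Lemma \ref{lem_test} and Corollary \ref{cor_near} apply, that $5\sqrt{\delta_\eps}\leq\kappa/12$, and that $O$ contains the $\delta_\eps$-neighborhood of $K$. We drop the index $\eps$. Suppose, by contradiction, that the critical points of $J$ in $\mc D$ are $u_1,\dots,u_k$, with $0\leq k\leq l$.

\textbf{Step 1.} \textit{The flow.}
By Corollary \ref{cor_near}, $u_j\neq0$ and $\beta(u_j)\in O$. Choose $\rho>0$ such that the open balls $B(u_j,2\rho)\subset H^s$ are disjoint, do not contain $0$, and are each mapped by $\beta$ into a Euclidean ball contained in $O$. By Proposition \ref{prop_comp} (a), there is $\alpha>0$ with
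$$\norm{J'}\geq\alpha\quad\text{on }\ \mc D\setminus\textstyle\bigcup_jB(u_j,\rho).$$
Choose open balls $\mc B_j\subset B(u_j,\rho)$, centered at $u_j$, on which the oscillation of $J$ is less than $\alpha\rho/2$. By Proposition \ref{prop_comp} (a) again, there is $0<\mu\leq\min\{\alpha,\sqrt\delta\}$ with
$$\norm{J'}\geq\mu\quad\text{on }\ \mc D\setminus\textstyle\bigcup_j\mc B_j.$$
Take a pseudo-gradient field for $J$ \cite[Lemma 2.2]{Wil}, normalize it, and multiply it by a locally Lipschitz cutoff equal to $1$ on $\{\norm{J'}\geq\mu\}$ and to $0$ on $\{\norm{J'}\leq\mu/2\}$. The opposite of this field generates a global flow $\eta$ on $H^s$. Its speed is at most $1$, $J$ is nonincreasing along it, and
\begin{equation}\label{eq_descent}
\frac d{dt}J(\eta)\leq-\frac12\norm{J'(\eta)}\quad\text{whenever }\norm{J'(\eta)}\geq\mu.
\end{equation}
For $\xi\in X$ and $t\geq0$ we write $u_\xi(t):=\eta(t,\Phi(\xi))$.

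\textbf{Step 2.} \textit{The flow lines that stay high separate $X$.}
Let $X_-$ be the set of $\xi\in X$ such that, at some time, $J(u_\xi(t))<E-\delta$ and $[u_\xi(t)]<\kappa$. Define $X_+$ in the same way with $[u_\xi(t)]>\kappa$. These sets are open, and they contain the two ends of $X$ by Lemma \ref{lem_test} (ii) and (iii). By Lemma \ref{lem_test} (i), a flow line below the level $E-\delta$ never meets $\{[u]=\kappa\}$. Hence $X_-$ and $X_+$ are disjoint, and the complement of their union is
$$Z=\big\{\xi\in X\mid E-\delta\leq J(u_\xi(t))<E+\delta\ \text{ for all }t\geq0\big\}.$$
Let $\pi:Z\to O$ be the map $\pi(r,z):=z$. Lemma \ref{lem_pierce} gives
\begin{equation}\label{eq_nonzero}
\pi^*\omega\neq0\quad\text{in }H^*(Z).
\end{equation}

\textbf{Step 3.} \textit{These flow lines are confined.}
Let $\xi\in Z$ and $t\geq0$. There is $t'\in[t,t+5\sqrt\delta]$ with $\norm{J'(u_\xi(t'))}\leq\sqrt\delta$. Otherwise, by \eqref{eq_descent}, $J$ would drop by at least $\frac52\delta$ on this interval, which is impossible for $\xi\in Z$. Moreover $\norm{u_\xi(t)-u_\xi(t')}\leq5\sqrt\delta\leq\kappa/12$.

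If $[u_\xi(t)]\leq\frac54\kappa$, it follows that $u_\xi(t')\in\mc D$, and Corollary \ref{cor_near} gives
\begin{equation}\label{eq_confined}
0<[u_\xi(t)]<\tfrac54\kappa,\qquad\beta(u_\xi(t))\in O.
\end{equation}
So the continuous function $t\mapsto[u_\xi(t)]$ starts in $I$ and never takes the value $\frac54\kappa$. Consequently \eqref{eq_confined} holds, and $u_\xi(t)\in\mc D$, for all $t\geq0$.

\textbf{Step 4.} \textit{A cover of $Z$.}
The sets
$$W_j:=\{\xi\in Z\mid u_\xi(t)\in\mc B_j\ \text{ for some }t\geq0\}$$
are open in $Z$. They cover $Z$, since along a flow line in $\mc D\setminus\bigcup_j\mc B_j$ we would have $J\to-\infty$ by \eqref{eq_descent}. We show that $\pi|_{W_j}:W_j\to O$ is homotopic to a constant.

Let $\xi\in Z$. Between two visits to $\mc B_j$, the flow line $u_\xi$ remains in $B(u_j,2\rho)$. Otherwise it would spend a time at least $\rho$ in $B(u_j,2\rho)\setminus B(u_j,\rho)$, where $\norm{J'}\geq\alpha$. Then $J$ would drop by at least $\alpha\rho/2$, which exceeds its oscillation on $\mc B_j$.

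Each point of $W_j$ has a neighborhood whose flow lines all lie in $\mc B_j$ at one common time. Gluing these times by a partition of unity, we get a continuous $T:W_j\to[0,+\infty)$ such that $T(\xi)$ is a convex combination of times at which $u_\xi$ visits $\mc B_j$. Thus $u_\xi(T(\xi))\in B(u_j,2\rho)$.

By Lemma \ref{lem_test} (ii), the segment from $\pi(\xi)$ to $\beta(u_\xi(0))$ lies in $O$. By \eqref{eq_confined}, so does the path $\sigma\mapsto\beta(u_\xi(\sigma T(\xi)))$, $\sigma\in[0,1]$. Together they deform $\pi|_{W_j}$, within $O$, to a map with values in a Euclidean ball contained in $O$. This proves the claim.

\textbf{Step 5.} \textit{Conclusion.}
If $k=0$, then $Z$ is empty. If $1\leq k\leq l$, then $\pi^*\omega_j$ vanishes on $W_j$ for each $j\leq k$, so $\pi^*(\omega_1\smile\dots\smile\omega_k)=0$ by (T2). In both cases $\pi^*\omega=0$, contrary to \eqref{eq_nonzero}.
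\QED

\claim Proof of Theorem \ref{thm_main}.
For small $\eps$, every critical point $u\in\mc D_\eps$ of $J_\eps$ solves \eqref{eq_rescaled}: a sequence of counterexamples with $\eps_n\to0$ would contradict Corollary \ref{cor_original}. Such a $u$ is nonzero, since $J_\eps(u)\geq E-\delta_\eps>0$. By Lemma \ref{lem_reg} it is positive and belongs to $C^{0,s}(\R^N)\cap L^\infty(\R^N)$. Proposition \ref{prop_count} provides $\cupl(K)+1$ such critical points, and the functions $v=u(\cdot/\eps)$ are the required solutions of \eqref{eq_main}.
\QED

\subsection{Concentration in $K$}

\claim Proof of Theorem \ref{thm_conc}.
Take the solutions just constructed, so that $u_n:=v_n(\eps_n\cdot)\in\mc D_{\eps_n}$. By Proposition \ref{prop_comp} and Corollary \ref{cor_original}, along a subsequence $\eps_ny_n\to z\in K$ and $U_n:=u_n(\cdot+y_n)\to U$ in $H^s$ and uniformly. The limit solves \eqref{eq_limit} and is positive by Lemma \ref{lem_reg}. Since $[U]=\kappa$, it has least energy by Lemma \ref{lem_bubble}.

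The functions $U_n$ and $U$ are continuous and vanish at infinity. Hence $U_n$ has a maximum point, and these points are bounded by the uniform convergence. Passing to a subsequence and translating, we may assume that the maximum of $U_n$ is attained at $0$. Then $x_n:=\eps_ny_n$ is a maximum point of $v_n$, it tends to $z$, and $U_n=v_n(\eps_n\cdot+x_n)$.

There are $R,c>0$ such that, for large $n$, $U_n\leq\tau$ outside $B_R$ and $U_n\geq c$ on $B_1$. Since $g(\cdot,t)+\theta t\leq0$ for $0\leq t\leq\tau$, Lemma \ref{lem_reg} yields
$$c\,\mc K_\lambda*\mathbf 1_{B_1}\leq U_n\leq C\,\mc K_\theta*\mathbf 1_{B_R},$$
with $\lambda$ and $C$ independent of $n$. The decay estimate now follows from \eqref{eq_kernel}.
\QED

\appendix

\section{Regularity of solutions}\label{sec_app}

We have $\mc K_\lambda=\int_0^\infty e^{-\lambda t}P_t\,dt$, where $P_t(x)=t^{-N/2s}P_1(t^{-1/2s}x)$ is the heat kernel of $(-\Delta)^s$. The function $P_1$ is smooth, radially decreasing, and comparable to $(1+|x|)^{-N-2s}$; see \cite{BG,FQT}. An integration by parts in the radial variable shows that $\nabla P_1\in L^1$. By scaling,
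$$\norm{P_t}_m=Ct^{-\frac N{2s}(1-\frac1m)},\qquad\norm{P_t(\cdot+y)-P_t}_1\leq C\min\{1,|y|t^{-1/2s}\}\leq C|y|^st^{-1/2}.$$
Integrating in $t$, we obtain
\begin{equation}\label{eq_K}
\mc K_\lambda\in L^m\ \text{ if }\ 0\leq1-\frac1m<\frac{2s}N,\qquad\norm{\mc K_\lambda(\cdot+y)-\mc K_\lambda}_1\leq C|y|^s.
\end{equation}
In the same way, $\mc K_\lambda$ is positive and comparable to $|x|^{-N-2s}$ for $|x|\geq1$. This gives \eqref{eq_kernel}.

\medskip

\claim Proof of Lemma \ref{lem_reg}.
Testing the equation with $u^-$ gives $[u^-]^2+\theta\norm{u^-}_2^2\leq0$, so $u\geq0$. Since $k(\cdot,u)\in L^2+L^{(p+1)/p}$, the Fourier transform gives
\begin{equation}\label{eq_repr}
u=\mc K_\lambda*\big(k(\cdot,u)+\lambda u\big)\quad\text{for every }\lambda>0.
\end{equation}
In particular $0\leq u\leq A\,\mc K_\theta*u^p$.

Because $p<2^*-1$, we can fix $0<\nu<\frac{2s}N-\frac{p-1}{2^*}$. Suppose that $u\in L^r$ with $2^*\leq r<\infty$, and define $b\in(r,\infty]$ by $\frac1b=(\frac1r-\nu)^+$. Then $0\leq\frac pr-\frac1b<\frac{2s}N$, so Young's inequality and \eqref{eq_K} give $\norm{u}_b\leq C\norm{u}_r^p$. Starting from $r=2^*$, we reach $\norm{u}_\infty\leq C$ in finitely many steps.

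It follows that $|k(\cdot,u)|\leq Cu\leq C'$. The H\"older bound is then a consequence of \eqref{eq_repr} and \eqref{eq_K}. Finally, $k(\cdot,u)+\lambda u\geq u$ for $\lambda=C+1$, so \eqref{eq_repr} gives $u\geq\mc K_\lambda*u>0$.
\QED

\end{document}
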